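# The multifractal nature of stable random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the multifractal spectrum of every continuous self-similar stable random field with stationary increments and index $H<1$, and we determine exactly which functions occur as such spectra. The proof rests on a criterion, valid without stationarity, for the set where a modulus of continuity fails to have Hausdorff measure zero. That criterion comes from a necessary and sufficient Borel–Cantelli lemma for Hausdorff measures and arbitrary independent random open sets. For linear multifractional stable motion with an arbitrary continuous Hurst function, we obtain an integral test for uniform moduli of continuity, the local Hölder exponent, and the dimensions of the singularity sets.

## 1. Introduction and results

### 1.1 Previous work

Ayache and Hamonier [1] set out to describe the local behaviour of linear multifractional stable motion (LMSM). Behind their work lie two general questions about a stable field. On how large a set does a given modulus of continuity fail? Which Hölder exponents occur, and on sets of what dimension?

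The best results known to us are the following.

* Jaffard [14] found the multifractal spectrum of Lévy processes. Durand [8] treated general Hausdorff measures, and Durand and Jaffard [9] treated Lévy fields.
* Balança [4] showed that continuous linear fractional stable motion has spectrum $1-\alpha(H-h)$ on $[H-1/\alpha,H]$. He obtained the local version for LMSM when the Hurst function is Hölder of order greater than its supremum.
* For general self-similar stable fields with stationary increments, Panigrahi, Roy and Xiao [17] bounded the uniform modulus of continuity from above in terms of the growth of partial maxima. Ayache and Xiao [3] found an optimal modulus for harmonizable fractional stable motion.
* For LMSM, [1] gives a uniform modulus up to a logarithmic gap, and gives the local Hölder exponent when the Hurst function is Hölder of order above $1/\alpha$. The logarithm in the upper bound was removed in [2].

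These spectra are computed from the jumps of a Lévy process or field. But self-similar stable processes with stationary increments form an infinite-dimensional, unclassified family, and to our knowledge no general formula for their spectrum was known. We give such a formula and classify the possible answers.

### 1.2 Notation

Fix $0<\alpha<2$. A *stable field* is a strictly $\alpha$-stable random field $X$ on $\mathbb R^N$ with continuous paths, assumed symmetric if $\alpha=1$. Its Lévy measure $\nu$ is a $\sigma$-finite measure on $C(\mathbb R^N)$ with $\nu(\lambda B)=\lambda^{-\alpha}\nu(B)$.

If $X(t)=\int f_x(t)\,Z(dx)$, where $Z$ has control measure $m$ (see [21]), then for even $\Phi\ge0$ with $\Phi(0)=0$,
$$\int\Phi\,d\nu=C_\alpha\iint_0^\infty\Phi(zf_x)\,z^{-1-\alpha}\,dz\,m(dx).\tag{1}$$
So all the quantities below are explicit in terms of the kernel.

We use the sup norm on $\mathbb R^N$ and put $T=[0,1)^N$. The letters $P,Q$ denote half-open dyadic subcubes of $T$. We write $|Q|$ for the side length, $3Q$ for the closed concentric cube of side $3|Q|$, and $O_Q(f)$ for the oscillation of $f$ on $3Q$.

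A *gauge* is a continuous nondecreasing function $\varphi:(0,\infty)\to(0,\infty)$. Its Hausdorff measure is $\mathcal H^\varphi$, and its dyadic content is
$$c_\varphi(A)=\inf\Big\{\sum_i\varphi(|Q_i|):A\subset\bigcup_iQ_i\Big\},\qquad A\subset T .$$
For $\varphi(r)=r^s$ we write $\mathcal H^s$ and $c_s$. The value $s=0$ is allowed. Hausdorff dimension is denoted by $\dim$, and $\dim\emptyset=\sup\emptyset=-\infty$.

A *modulus* is a gauge $\omega$ such that $\omega(r)/r$ is nonincreasing. For continuous $f$, put
$$M_\omega f(t)=\sup_{0<|u|\le1}\frac{|f(t+u)-f(t)|}{\omega(|u|)},\qquad F_\omega(f)=\{M_\omega f=\infty\}.$$
The sets $\{M_\omega f>\lambda\}$ are open. For $\omega(r)=r^h$ we write $M_h$ and $F_h$. The pointwise Hölder exponent, truncated at 1, is
$$h_f(t)=\sup\{h\in[0,1]:M_hf(t)<\infty\}.$$

### 1.3 Self-similar fields

A field is *$H$-sssi* if $X(\lambda\,\cdot)\overset d=\lambda^HX$ and $X(\cdot+y)-X(y)\overset d=X$ for all $\lambda>0$ and $y\in\mathbb R^N$. Let $E_j(f)$ be the union of the cubes $Q$ of side $2^{-j}$ with $O_Q(f)>2^{-jH}$. For $0\le s\le N$, define
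$$a_j(s)=\int c_s(E_j(f))\,\nu(df),\qquad \theta(s)=\limsup_{j\to\infty}\frac{\log_2a_j(s)}{j}.\tag{2}$$

**Theorem 1.** *Let $0<H<1$.*

*(a) Let $X$ be a nonzero $H$-sssi stable field, and put $h_0=H-\theta(0)/\alpha$. Then $0\le h_0\le H$. Almost surely, $h_X$ takes all its values in $[h_0,H]$, and*
$$\dim\{t\in V:h_X(t)=h\}=D(h):=\max\{s\in[0,N]:\theta(s)\ge\alpha(H-h)\}$$
*for all $h\in[h_0,H]$ and all nonempty open $V$. The uniform Hölder exponent of $X$ on every cube is $h_0$.*

*(b) Let $0\le h_0\le H$. A function $D:[h_0,H]\to[0,N]$ is the spectrum of an $H$-sssi $\alpha$-stable field if and only if $D(H)=N$ and*
$$\kappa(h)=\frac{N-D(h)}{H-h}$$
*is right-continuous, nonincreasing and at least $\alpha$ on $[h_0,H)$. Every such $D$ is realized by a symmetric field.*

In particular, the spectrum need not be concave or continuous. By scaling, $\theta(0)/\alpha$ is the growth exponent of the largest unit-scale oscillation of the Poisson components of $X$ over large cubes. The field is monofractal exactly when this exponent vanishes.

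Section 7 shows that every continuous $H$-sssi symmetric mixed moving average has spectrum $N-\alpha(H-h)$ on $[H-N/\alpha,H]$. It also computes the spectrum of local time fractional stable motion.

### 1.4 General stable fields

For a modulus $\omega$, a gauge $\varphi$ and an arbitrary set $K\subset T$, put
$$\mathcal I(K)=\int c_\varphi\big(K\cap\{M_\omega f>1\}\big)\,\nu(df).\tag{3}$$
Let $\mathbf C(\omega,\varphi)$ be the condition that $T$ is a countable union of sets $K$ with $\mathcal I(K)<\infty$.

**Theorem 2.** *Let $X$ be any stable field.*

*(a) If $\mathbf C(\omega,\varphi)$ fails, then $\mathcal H^\varphi(F_\omega(X)\cap T)>0$ a.s.*

*(b) Suppose that $\mathbf C(\omega,\varphi)$ holds and that, for some integer $k\geq 1$,*
$$\sum_Q\varphi(|Q|)\,\mathbb P\big(O_Q(X)>\omega(|Q|)\big)^k<\infty.\tag{4}$$
*Then $\mathcal H^\varphi(F_\omega(X)\cap T)=0$ a.s.*

*(c) Suppose that $X$ has stationary increments, $\varphi(r)/r^N$ is nonincreasing, and $\mathcal I(T)=\infty$. Then a.s. $\mathcal H^\varphi(F_\omega(X)\cap V)=\mathcal H^\varphi(V)$ for all open $V$.*

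*(d) Suppose that the paths are locally Hölder of some positive order. Then a.s., for all $h\in(0,1]$,*
$$\dim\{t\in T:h_X(t)<h\}=\sup\{s\in[0,N]:\mathbf C(r^{h'},r^s)\text{ fails for some }h'\in(0,h)\}.\tag{5}$$

Since $k$ is arbitrary, (4) holds for every gauge as soon as the probabilities are $O(|Q|^\varepsilon)$ for some $\varepsilon>0$. For an $H$-sssi field this covers every modulus $\omega(r)\ge r^{H-\varepsilon}$. Parts (b) and (c) then give an exact zero–full law, decided by the convergence of $\mathcal I(T)$.

The geometric core is the following result, which does not involve stable laws.

**Theorem 3.** *Let $A_1,A_2,\dots$ be independent random open subsets of $\mathbb R^N$, and let $\varphi$ be a gauge. If $T$ is a countable union of sets $K$ with*
$$\sum_n\mathbb E\,c_\varphi(K\cap A_n)<\infty,$$
*then $\mathcal H^\varphi(T\cap\limsup A_n)=0$ a.s. Otherwise $\mathcal H^\varphi(T\cap\limsup A_n)>0$ a.s.*

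Sums of Hausdorff contents were used for randomly translated sets in [11, 13]. Balls with generally distributed centres are studied in [10, 15]. For $\varphi\equiv1$, compare the hitting criteria in [15, 16]. Theorem 3 assumes nothing about the shapes, sizes or distributions of the sets.

### 1.5 Linear multifractional stable motion

Let $1<\alpha<2$ and let $H:\mathbb R\to(1/\alpha,1)$ be any continuous function. Let $Z$ have Lebesgue control measure and arbitrary skewness intensity. The LMSM of Stoev and Taqqu [22] is $Y(t)=\Xi(t,H(t))$, where
$$\Xi(u,v)=\int k_x(u,v)\,Z(dx),\qquad k_x(u,v)=(u-x)_+^{v-1/\alpha}-(-x)_+^{v-1/\alpha}.$$
Write $f\in C^\omega(J)$ if
$$[f]_\omega:=\sup_{t\ne t'\in J}\frac{|f(t)-f(t')|}{\omega(|t-t'|)}<\infty .$$
The local Hölder exponent $\rho_f(t)$ is the supremum of the $\gamma$ such that $f$ is $\gamma$-Hölder on a neighbourhood of $t$.

**Theorem 4.** *(a) Let $J$ be a nondegenerate compact interval not containing $0$, and let $\omega$ be a modulus. If*
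$$H\in C^\omega(J)\quad\text{and}\quad\int_J\ \sup_{0<r\le1}\frac{r^{\alpha H(x)-1}}{\omega(r)^\alpha}\,dx<\infty,\tag{6}$$
*then $Y\in C^\omega(J)$ a.s. Otherwise $Y\notin C^\omega(J)$ a.s.*

*(b) Almost surely, $\rho_Y(t)=\min\{H(t)-1/\alpha,\ \rho_H(t)\}$ for all $t\ne0$.*

*(c) Let $V\subset(0,\infty)$ be nonempty and open, let $H_*=\inf_VH$, and let $h\in(0,1]$. Almost surely,*
$$\dim\{t\in V:h_Y(t)<h\}=\max\big\{\dim\{t\in V:h_H(t)<h\},\ d\big\},$$
*where $d=\min\{1,1-\alpha(H_*-h)\}$ if $h>H_*-1/\alpha$, and $d=-\infty$ otherwise.*

Part (a) closes the logarithmic gap of [1, 2]. For example, let $H(t)=H_*+|t-t_*|^\rho$ on $J$, with $t_*\in J$ and $\alpha\rho>1$. Then
$$r^{H_*-1/\alpha}(\log1/r)^{-\eta}$$
is a uniform modulus exactly when $\eta<1/(\alpha\rho)$. It was known to be one for $\eta=0$ [2], and not to be one for $\eta>(1+2/\alpha)/(\alpha\rho-1)$ [1]. (The introduction of the arXiv version of [2] quotes the latter result for all $\eta>0$. The example shows that a restriction is needed.)

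## 2. A Borel–Cantelli lemma for Hausdorff measures

Write $c=c_\varphi$ and $\varphi(Q)=\varphi(|Q|)$. The content $c$ is an outer measure with the same null sets as $\mathcal H^\varphi$, and $\mathcal H^\varphi\ge3^{-N}c$. For arbitrary subsets of $T$,
$$c(A\cap Q)=\min\Big\{\varphi(Q),\sum_{Q'\text{ child of }Q}c(A\cap Q')\Big\},\tag{7}$$
$$A_n\uparrow A\ \Longrightarrow\ c(A_n)\uparrow c(A).\tag{8}$$
The first identity follows from the definition. The second is the increasing sets lemma for net measures [18, Theorem 52].

For open $W$, let $W^{(n)}$ be the union of the cubes of side $2^{-n}$ whose closures lie in $W$. Then $W^{(n)}\uparrow W\cap T$. A *random open set* is one for which every $W^{(n)}$ is a random variable. By (8), $c(A\cap W)$ is then measurable for every $A\subset T$.

Given $R\subset T$, call an open set $W$ *$R$-full* if $c(R\cap Q\cap W)=c(R\cap Q)$ for all $Q$. The next lemma is a relative form of Falconer's large intersection argument [12].

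**Lemma 2.1.** *If $W_1,W_2,\dots$ are $R$-full, then $c(Q\cap\bigcap_nW_n)\ge3^{-N}c(R\cap Q)$ for all $Q$.*

*Proof.* By (7), $c(R\cap B\cap W_n)=c(R\cap B)$ for every finite union $B$ of dyadic cubes. Fix $b<c(R\cap Q)$. By (8), we can choose such finite unions $B_0\supset B_1\supset\cdots$ successively, with
$$\overline{B_0}\subset Q,\qquad \overline{B_n}\subset W_n\ \ (n\ge1),\qquad c(R\cap B_n)>b .$$
Suppose that cubes $P_k$ cover $\bigcap_n\overline{B_n}$. By compactness, the interiors of the $3P_k$ cover some $B_n$. Hence $3^N\sum_k\varphi(P_k)\ge c(B_n)>b$. ∎

**Lemma 2.2.** *Let $W$ be a random open set with $\mathbb P(t\in W)>p$ for all $t\in A$. Then $\mathbb E\,c(A\cap W)\ge p\,c(A)$.*

*Proof.* The sets $A_n=\{t\in A:\mathbb P(t\in W^{(n)})>p\}$ increase to $A$. The inequality
$$\mathbb E\,c(A_n\cap W\cap Q)\ge p\,c(A_n\cap Q)$$
is clear when $|Q|=2^{-n}$. It passes from children to parent by (7), because $\min\{\varphi(Q),y\}\ge(y/x)\min\{\varphi(Q),x\}$ for $0\le y\le x$, $x>0$. So it holds for $Q=T$. Now let $n\to\infty$ and use (8). ∎

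Let $A_n$ be as in Theorem 3, and put $\Sigma(K)=\sum_n\mathbb E\,c(K\cap A_n)$. Call $R$ *$\Sigma$-essential* if, for every $Q$ and every union $G$ of dyadic cubes,
$$\Sigma\big((R\cap Q)\setminus G\big)<\infty\ \Longrightarrow\ c(R\cap Q\cap G)=c(R\cap Q).$$
This notion depends only on the class of sets on which $\Sigma$ is finite.

**Lemma 2.3.** *(i) If $R$ is $\Sigma$-essential, then $\bigcup_nA_n$ is a.s. $R$-full.*

*(ii) If $T$ is not a countable union of sets of finite $\Sigma$, there is a $\Sigma$-essential set $R$ with $c(R)>0$.*

The idea of summing marginal gains, used in (i), comes from submodular optimization [5].

*Proof.* (i) Fix $\delta\in(0,1)$. For $S\subset T$, call a cube $P$ *dense* if $c(S\cap P)\ge(1-\delta)\varphi(P)$. Let $S^+$ be the union of the dense cubes; it increases with $S$. We claim that for all $S,A\subset T$,
$$c(S^+)\le(1-\delta)^{-1}c(S),\tag{9}$$
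$$\delta\,c(A\setminus S^+)\le c(S\cup A)-c(S).\tag{10}$$

For (9), take a dyadic cover $(P_k)$ of $S$. If a maximal dense cube $P$ lies in no $P_k$, then the $P_k\subset P$ cover $S\cap P$. Thus
$$\varphi(P)\le(1-\delta)^{-1}\sum_{P_k\subset P}\varphi(P_k).$$
Replace these $P_k$ by $P$, for each such $P$. The maximal dense cubes are disjoint, so we obtain a cover of $S^+$ of cost at most $(1-\delta)^{-1}\sum_k\varphi(P_k)$.

For (10), take a dyadic cover $(P_k)$ of $S\cup A$. The non-dense $P_k$ cover $A\setminus S^+$, so
$$\sum_k\varphi(P_k)-c(S)\ \ge\ \sum_k\big(\varphi(P_k)-c(S\cap P_k)\big)\ \ge\ \delta\,c(A\setminus S^+).$$

Now fix $Q$. Put $B=R\cap Q$, $S_n=B\cap(A_1\cup\dots\cup A_n)$ and $S=\bigcup_nS_n$. Let $(A_n')$ be an independent copy of $(A_n)$, with expectation $\mathbb E'$. By (10) and independence,
$$\delta\,\Sigma(B\setminus S^+)\le\delta\sum_n\mathbb E'c\big((B\cap A_n')\setminus S_{n-1}^+\big)\le\sum_n\mathbb E\big[c(S_n)-c(S_{n-1})\mid A_1,\dots,A_{n-1}\big].$$
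The last sum has expectation at most $c(T)$, so it is a.s. finite. Since $R$ is essential, (9) gives
$$c(B)=c(B\cap S^+)\le(1-\delta)^{-1}c(S)\quad\text{a.s.}$$
Let $\delta\to0$ along a sequence.

(ii) Let $\mathcal K$ be the class of countable unions of sets of finite $\Sigma$. For each $Q$, take a sequence in $\mathcal K$ along which $c(Q\setminus K)$ tends to its infimum over $\mathcal K$. Let $K_0\in\mathcal K$ be the union of all these sets, and put $R=T\setminus K_0$.

By minimality, $c((R\cap Q)\setminus K)=c(R\cap Q)$ for all $Q$ and all $K\in\mathcal K$. So $R$ is essential. If $c(R)=0$, then $\Sigma(R)=0$ and $T\in\mathcal K$, contrary to the assumption. ∎

*Proof of Theorem 3.* If $\Sigma(K)<\infty$, then a.s.
$$c(K\cap\limsup A_n)\le\sum_{n\ge m}c(K\cap A_n)\longrightarrow0 .$$
This proves the first assertion.

For the second, take $R$ from Lemma 2.3(ii). Deleting finitely many $A_n$ does not change the class of sets of finite $\Sigma$. Hence every $\bigcup_{n\ge m}A_n$ is a.s. $R$-full, and Lemma 2.1 applies. ∎

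## 3. A stable vector and its largest jump

In this section $X$ is a strictly stable vector, symmetric if $\alpha=1$. It takes values either in $C(S)$ with $S$ compact metric, or in $\mathbb R^S$ with $S$ countable. For Theorems 1 and 2 we restrict the field to $S=3T$.

We use the Lévy–Itô decomposition [7]. One may realize $X$ as $X_1$, where $(X_u)$ is a càdlàg Lévy process with $X_u\overset d=u^{1/\alpha}X$. Its jumps $f_i$ during $[0,1]$ form a Poisson process of intensity $\nu$, and $X$ is their sum with deterministic compensation. For every continuous seminorm $p$, we have $\nu(p>1)<\infty$ and $\mathbb E\,p(X)^b<\infty$ for $0<b<\alpha$.

Let $\xi_i$ be independent and uniform on $[1,2]$. Let $(g_i)$ be an independent Poisson process of intensity $\nu/\mathbb E\xi_1^\alpha$. By homogeneity, $(\xi_ig_i)$ is Poisson with intensity $\nu$. We may therefore take $f_i=\xi_ig_i$.

**Lemma 3.1.** *(i) For a continuous seminorm $p$, $a>0$ and an integer $k\ge1$,*
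$$\mathbb P\Big(p(X)>2ka,\ \sup_ip(f_i)\le a\Big)\le\big(3\,\mathbb P(p(X)>a/4)\big)^k.$$

*(ii) For almost every $(g_i)$, every Borel seminorm $p$ with values in $[0,\infty]$ satisfies*
$$\mathbb P\big(p(X)\le\lambda\mid(g_i)\big)\le\frac{2\lambda}{\sup_ip(g_i)}\qquad(\lambda>0).$$

*(iii) Let $p=\sup_np_n$, where the $p_n$ are continuous seminorms. If $\nu(p>1)=\infty$, then $p(X)=\infty$ a.s. If $\nu(p>1)<\infty$ and $\sum_n\mathbb P(p_n(X)>1)^k<\infty$ for some $k$, then $p(X)<\infty$ a.s.*

*Proof.* (i) This is Hoffmann-Jørgensen's stopping argument. Put $\sigma_0=0$ and
$$\sigma_n=\inf\{u>\sigma_{n-1}:p(X_u-X_{\sigma_{n-1}})>a\}.$$
Suppose that $\sup_ip(f_i)\le a$. Then $p(X_{\sigma_n}-X_{\sigma_{n-1}})\le2a$ whenever $\sigma_n\le1$. So $p(X)>2ka$ forces $\sigma_k\le1$.

By the strong Markov property, $\mathbb P(\sigma_k\le1)\le\mathbb P(\sigma_1\le1)^k$. Etemadi's maximal inequality and scaling give
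$$\mathbb P(\sigma_1\le1)\le3\sup_{u\le1}\mathbb P(p(X_u)>a/4)=3\,\mathbb P(p(X)>a/4).$$

(ii) Given $(g_i)$, we have $X=\xi_ig_i+Y_i$ for each $i$, with $Y_i$ independent of $\xi_i$. If two values $\xi,\xi'$ both satisfy $p(\xi g_i+Y_i)\le\lambda$, then $|\xi-\xi'|\,p(g_i)\le2\lambda$. The bound follows because $\xi_i$ is uniform.

(iii) We have $\nu(p>\lambda)=\lambda^{-\alpha}\nu(p>1)$. In the first case $\sup_ip(g_i)=\infty$ a.s., and (ii) applies.

In the second case $\sup_ip(f_i)<\infty$ a.s. Fix an integer $a\ge4$. By (i) and Borel–Cantelli, a.s. on the event $\{\sup_ip(f_i)\le a\}$ only finitely many $n$ satisfy $p_n(X)>2ka$. ∎

## 4. Proof of Theorem 2

Write $M=M_\omega$ and $c=c_\varphi$. Since $\omega(2r)\le2\omega(r)$, for $t\in T$ we have
$$\frac14\sup_{Q\ni t,\ Q\ne T}\frac{O_Q(f)}{\omega(|Q|)}\ \le\ Mf(t)\ \le\ 2\sup_{Q\ni t}\frac{O_Q(f)}{\omega(|Q|)}.\tag{11}$$

**Step 1.** *If $\mathbf C(\omega,\varphi)$ holds, then $\{t\in T:\sup_iMf_i(t)=\infty\}$ is a.s. $\mathcal H^\varphi$-null.*

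If $\mathcal I(K)<\infty$, subadditivity and homogeneity give
$$\mathbb E\,c\Big(K\cap\bigcup_i\{Mf_i>\lambda\}\Big)\le\lambda^{-\alpha}\mathcal I(K)\longrightarrow0\qquad(\lambda\to\infty).$$
Take a countable union of such sets $K$.

**Step 2.** *If $R$ is $\mathcal I$-essential, then a.s. every set $\{MX>\lambda\}$ is $R$-full.*

Write $(g_i)$ as a union of independent Poisson processes $\Pi_n$, each of total intensity at most 1. Fix $\Lambda>0$. Put $A_n=\{Mg>\Lambda\}$ if $\Pi_n$ consists of the single point $g$, and $A_n=\emptyset$ otherwise.

The function $\Sigma$ associated with these independent sets lies between two positive multiples of $\mathcal I$. By Lemma 2.3(i), $U_\Lambda=\bigcup_i\{Mg_i>\Lambda\}$ is a.s. $R$-full.

Condition on $(g_i)$. By Lemma 3.1(ii), each $t\in U_\Lambda\cap T$ lies in $\{MX>\lambda\}$ with probability greater than $1-2\lambda/\Lambda$. Lemma 2.2 gives
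$$\mathbb E\,c\big(R\cap Q\cap\{MX>\lambda\}\big)\ge(1-2\lambda/\Lambda)\,c(R\cap Q).$$
Let $\Lambda\to\infty$. The random variable on the left is at most $c(R\cap Q)$, so it equals $c(R\cap Q)$ a.s. By monotonicity, it is enough to consider integers $\lambda$.

**Proof of (a).** Apply Lemma 2.3(ii) to the function $\Sigma$ of Step 2. Then use Step 2 and Lemma 2.1, with $F_\omega(X)=\bigcap_n\{MX>n\}$.

**Proof of (b).** For an integer $\lambda\ge1$, call $Q$ *$\lambda$-bad* if
$$\sup_iO_Q(f_i)\le4\lambda\,\omega(|Q|)\quad\text{and}\quad O_Q(X)>8k\lambda\,\omega(|Q|).$$
By Lemma 3.1(i) and (4), the sum of $\varphi(Q)$ over the $\lambda$-bad cubes is a.s. finite. So the points lying in infinitely many $\lambda$-bad cubes form an $\mathcal H^\varphi$-null set.

By (11), this set contains every $t\in F_\omega(X)\cap T$ with $\sup_iMf_i(t)\le\lambda$. Step 1 completes the proof.

**Proof of (c).** We first show that every Borel set $K\subset T$ with $\mathcal I(K)<\infty$ is Lebesgue-null.

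Let $B_n(f)=\{Mf>1\}^{(n)}$. By the dyadic Frostman lemma, $B_n(f)$ carries a measure $\mu_{n,f}$ of mass $c(B_n(f))$ with $\mu_{n,f}(P)\le\varphi(P)$ for all $P$. (Distribute the mass downwards in proportion to the contents in (7).) Since $B_n(f)$ takes finitely many values, the dependence on $f$ is measurable.

A translate of a dyadic cube meets at most $2^N$ dyadic cubes of the same size. So for each $y$,
$$\mu_{n,f}(K+y)\le2^Nc\big(K\cap\{Mf(\cdot+y)>1\}\big).$$
By stationarity and uniqueness of the Lévy measure, the right side has $\nu$-integral $2^N\mathcal I(K)$. Integrating also over $y\in[-1,1]^N$ gives
$$\operatorname{Leb}(K)\int c(B_n(f))\,\nu(df)\le4^N\mathcal I(K).$$
By (8), the integral tends to $\mathcal I(T)=\infty$. Hence $\operatorname{Leb}(K)=0$.

Since $\varphi(r)/r^N$ is nonincreasing, a subset of $Q$ of full Lebesgue measure has content $\varphi(Q)$. So $T$ is $\mathcal I$-essential, and Step 2 shows that
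$$\text{a.s. every set }\{MX>\lambda\}\text{ is }T\text{-full}.\tag{12}$$
By Lemma 2.1, $c(F_\omega(X)\cap Q)\ge3^{-N}\varphi(Q)$ for all $Q$.

If $\varphi(r)/r^N\to\infty$ as $r\to0$, summing over small subcubes gives $\mathcal H^\varphi(F_\omega(X)\cap Q)=\infty$. Otherwise $\mathcal H^\varphi$ is a multiple of Lebesgue measure, and the density theorem shows that $F_\omega(X)$ has full measure in $T$. Stationarity extends the conclusion to $\mathbb R^N$.

**Proof of (d).** Failure of $\mathbf C(r^{h'},r^s)$ persists when $h'$ increases or $s$ decreases. So (a), applied to rational parameters, gives the inequality $\ge$ in (5).

For the reverse inequality, by Step 1 it suffices to show that a.s., for all $t\in T$ and $h'<1$,
$$\sup_iM_{h'}f_i(t)<\infty\ \Longrightarrow\ h_X(t)\ge h'.\tag{13}$$

Let $\zeta=X(t)-X(t')$ be a nonzero increment, and let $\zeta^*=\sup_i|f_i(t)-f_i(t')|$. Normalize both so that $\mathbb P(\zeta^*\le x)=\exp(-x^{-\alpha})$. Then $\mathbb P(|\zeta|>x)\le Cx^{-\alpha}$, with $C$ depending only on $\alpha$.

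For $x\ge4k$, apply Lemma 3.1(i) with $a=2^mx^{1/2}/(2k)$ to get
$$\begin{aligned}\mathbb P(|\zeta|>x\zeta^*)&\le\mathbb P(\zeta^*\le x^{-1/2})+\sum_{m\ge0}\mathbb P\big(\zeta^*\le2^{m+1}x^{-1/2},\ |\zeta|>2^mx^{1/2}\big)\\&\le C_kx^{-k\alpha/2}.\end{aligned}$$

Fix $\varepsilon>0$ and an integer $L\ge1$. Since $k$ is arbitrary, Borel–Cantelli shows that a.s., for all large $j$ and all $t,t'\in2^{-Lj}\mathbb Z^N\cap3T$,
$$|X(t)-X(t')|\le2^{\varepsilon j}\sup_i|f_i(t)-f_i(t')|.$$
This holds simultaneously for all $L$ and all rational $\varepsilon$. Choose $L$ so that the path is $1/L$-Hölder on $3T$. Then for all small $Q$,
$$O_Q(X)\le|Q|^{-\varepsilon}\sup_iO_Q(f_i)+C|Q|.$$
Together with (11), this proves (13). ∎

## 5. The spectrum: proof of Theorem 1(a)

By uniqueness of the Lévy measure, $\nu$ is invariant under $f\mapsto\lambda^{-H}f(\lambda\,\cdot)$ and under $f\mapsto f(\cdot+y)-f(y)$.

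### 5.1 Properties of $\theta$

Call a function $\theta$ on $[0,N]$ *admissible* if:

* $\theta$ is nonincreasing, $0\le\theta(s)\le N-s$, and $\theta(0)\le\alpha H$;
* $\theta(s)/(N-s)$ is nondecreasing on $[0,N)$.

An admissible function is 1-Lipschitz, since for $s<s'$,
$$0\le\theta(s)-\theta(s')\le\theta(s)\frac{s'-s}{N-s}\le s'-s .$$

**Lemma 5.1.** *The function $\theta$ in (2) is admissible.*

*Proof.* Let $a=\nu(O_T>1)$, which is finite and positive. By invariance, $\nu(O_Q>|Q|^H)=a$ for every $Q$. So for $s\le s'$,
$$a=a_j(N)\le a_j(s')\le a_j(s)\le a\,2^{j(N-s)}.$$
Also $a_j(0)\le\nu(O_T>2^{-jH})=a\,2^{j\alpha H}$. This proves the first set of properties.

Now let $s<s'<N$ and $j'=\lfloor j(N-s)/(N-s')\rfloor\ge j$. Define an outer measure by
$$c'(A)=2^{j's}\sum_{|P|=2^{j-j'}}c_s(A\cap P).$$
By invariance, $\int c_s(E_{j'}(f)\cap P)\,d\nu=|P|^sa_j(s)$ for each $P$ in this sum. Hence
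$$\int c'(E_{j'}(f))\,d\nu=2^{j'N-j(N-s)}a_j(s).$$

Consider a cube $Q$ of side $\rho2^{-j'}$, where $1\le\rho\le2^{j'}$. If $\rho\le2^j$, then $c'(Q)=\rho^s\le\rho^{s'}$. Otherwise
$$c'(Q)=\rho^N2^{-j(N-s)}\le\rho^N2^{-j'(N-s')}\le\rho^{s'}.$$
An optimal $c_{s'}$-cover of $E_{j'}(f)$ needs no cubes of side less than $2^{-j'}$. Therefore $c'(E_{j'}(f))\le2^{j's'}c_{s'}(E_{j'}(f))$.

Integrating gives
$$a_j(s)\le2^{j(N-s)-j'(N-s')}a_{j'}(s')\le2^Na_{j'}(s').$$
Letting $j\to\infty$ yields $\theta(s)\le\theta(s')(N-s)/(N-s')$. ∎

### 5.2 No exponent exceeds $H$

**Lemma 5.2.** *Almost surely, $h_X(t)\le H$ for all $t$.*

*Proof.* Fix $m\geq1$. Choose $e$ with $|me|\le1$ such that $X(e)$ is not a.s. zero. We claim that $X(e),\dots,X(me)$ are linearly independent.

Suppose instead that $\sum_{k=1}^mb_kX(ke)=0$ a.s., with $(b_k)\ne0$. Put $b_0=-\sum_{k\ge1}b_k$. By invariance and continuity, the function $g(u)=X(ue)$ a.s. satisfies
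$$\sum_{k=0}^mb_k\,g(u+k\eta)=0\qquad\text{for all }u\in\mathbb R,\ \eta>0 .$$
By Vandermonde, $\sum_kb_kk^l\ne0$ for some $1\le l\le m$. Mollify in $u$ and differentiate $l$ times at $\eta=0$. This shows that $g$ is a polynomial. Then $u^{-H}X(ue)\to0$ a.s. as $u\downarrow0$, which contradicts self-similarity.

By the claim, the characteristic function of $(X(ke))_{k\le m}$ is bounded in modulus by $\exp(-\varepsilon|\xi|^\alpha)$ for some $\varepsilon>0$. So this vector has a bounded density, and $\mathbb P(O_T(X)\le\delta)\le C_m\delta^m$.

Now $O_Q(X)\overset d=|Q|^HO_T(X)$, and $m$ is arbitrary. By Borel–Cantelli, for each $\varepsilon>0$ we have a.s. $O_Q(X)>|Q|^{H+\varepsilon}$ for all small $Q$. Apply (11) and stationarity. ∎

### 5.3 The dimensions

By stationarity we may work in $T$. Put $\tau(s)=H-\theta(s)/\alpha$. This function is continuous and nondecreasing, with $\tau(0)=h_0\ge0$ and $\tau(N)=H$. We have $D(h)=\max\{s:\tau(s)\le h\}$ and $\tau(D(h))=h$.

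Take $\omega(r)=r^{h'}$ with $0<h'<1$, and $\varphi(r)=r^s$. By (11) and the homogeneity of $\nu$,
$$4^{-\alpha}\sup_{j\ge1}2^{-j\alpha(H-h')}a_j(s)\ \le\ \mathcal I(T)\ \le\ 2^\alpha\sum_{j\ge0}2^{-j\alpha(H-h')}a_j(s).\tag{14}$$
So $\mathcal I(T)$ is finite if $h'<\tau(s)$ and infinite if $h'>\tau(s)$. If $h'<H$, then (4) holds by scaling and Markov's inequality.

By Theorem 2(b) and (12), there is one event of probability one on which the following hold for all rational $s\in[0,N]$ and $h'\in(0,1)$:

* **(N)** If $h'<\tau(s)$, then $\mathcal H^s(F_{h'}(X)\cap T)=0$.
* **(F)** If $h'>\tau(s)$, then all the sets $\{M_{h'}X>n\}$ are $T$-full for $c_s$.

Being $T$-full for $c_s$ implies being $T$-full for $c_{s''}$ when $s''\le s$. Indeed, $c_{s''}(A)\ge|Q|^{s''-s}c_s(A)$ for $A\subset Q$.

By (N) with $s=0$, we have $h_X\ge h_0$ everywhere. Fix any $h\in[h_0,H]$.

*Upper bound.* If $s\in(D(h),N]$ is rational, then $\tau(s)>h$. Choose a rational $h'\in(h,\tau(s))$. Then $\{h_X\le h\}\subset F_{h'}(X)$, which is $\mathcal H^s$-null by (N).

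*Lower bound.* For each rational $h'\in(h,1)$, there is a rational $s\in[D(h),N]$ with $\tau(s)<h'$. By (F), the set
$$\{h_X\le h\}=\bigcap_{h'\in(h,1)\cap\mathbb Q}\ \bigcap_n\{M_{h'}X>n\}$$
is a countable intersection of sets that are $T$-full for $c_{D(h)}$. By Lemma 2.1, it has positive $\mathcal H^{D(h)}$-measure in every cube.

For each rational $h'\in(0,h)$, there is a rational $s\in[0,D(h)]$ with $\tau(s)>h'$. By (N), the set $\{h_X<h\}$ is therefore $\mathcal H^{D(h)}$-null. So $\{h_X=h\}$ has positive $\mathcal H^{D(h)}$-measure in every cube.

*Uniform exponent.* Let $0<h'<h_0$, and apply Lemma 3.1(iii) to the seminorms $p_Q=|Q|^{-h'}O_Q$. We have
$$\nu\Big(\sup_Qp_Q>1\Big)\le\sum_j2^{-j\alpha(H-h')}a_j(0)<\infty,$$
and $\mathbb P(p_Q(X)>1)$ decays like a power of $|Q|$. So $X$ is locally $h'$-Hölder. No order above $h_0$ is possible, since every cube contains points of exponent $h_0$. ∎

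## 6. The classification: proof of Theorem 1(b)

### 6.1 From $\theta$ to $D$ and back

Suppose that $D$ comes from an admissible $\theta$. Then $D$ is nondecreasing and right-continuous, and $D(H)=N$. For $h<H$,
$$\kappa(h)=\alpha\,\frac{N-D(h)}{\theta(D(h))}.$$
By admissibility, this is nonincreasing and at least $\alpha$. So the conditions in Theorem 1(b) are necessary.

Conversely, let $D$ satisfy these conditions. Then $D$ is increasing and right-continuous. Put
$$\tau(s)=\min\{h\in[h_0,H]:D(h)\ge s\},\qquad\theta=\alpha(H-\tau).$$
Then $\tau(0)=h_0$ and $D(h)=\max\{s:\tau(s)\le h\}$. The function $\theta$ is nonnegative and nonincreasing, and $\theta(0)\le\alpha H$. Since $\kappa\ge\alpha$, we also have $\theta(s)\le N-D(\tau(s))\le N-s$.

To check that $\theta(s)/(N-s)$ is nondecreasing, it suffices to consider $s<s'<N$ with $h=\tau(s)<\tau(s')$. For $h\le h''<\tau(s')$ we have $D(h'')<s'$, so
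$$\frac{H-h}{N-s}\le\frac1{\kappa(h)}\le\frac1{\kappa(h'')}\le\frac{H-h''}{N-s'}.$$
Letting $h''\uparrow\tau(s')$ shows that $\theta$ is admissible. It remains to realize every admissible $\theta$ by a field.

### 6.2 Building blocks

For $0<\beta<N$ and $0\le q<\min\{N-\beta,\alpha H\}$, put
$$\theta_{\beta,q}(s)=q\min\Big\{1,\frac{N-s}{N-\beta}\Big\}.$$

**Lemma 6.1.** *There are a symmetric $H$-sssi stable field and a constant $C$ such that*
$$a_j(s)\le C\,2^{j\theta_{\beta,q}(s)}\quad(j\ge0,\ 0\le s\le N),\qquad a_j(\beta)\ge C^{-1}j^{-2}2^{jq}\quad(j\ge1).\tag{15}$$

*Proof.* Let $\Gamma_0\subset[0,1]^N$ be the product of $N$ middle-interval Cantor sets of dimension $\beta/N$, and put $\Gamma=\Gamma_0+\mathbb Z^N$. We use three standard properties:

* $\Gamma_0$ has positive $\beta$-dimensional Hausdorff content;
* $\operatorname{Leb}\{y\in T:\operatorname{dist}(y,\Gamma)\le r\}\le Cr^{N-\beta}$ for all $r>0$;
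* for some $\varepsilon_0\in(0,1)$, every ball of radius $r\le1$ contains a point at distance at least $\varepsilon_0r$ from $\Gamma$.

For $l\ge1$, put $G_l(y)=(1-2^l\operatorname{dist}(y,\Gamma))_+$ and $w_l=l^{-2}2^{l(q-\alpha H)}$. Let $X$ be the symmetric stable integral with kernel
$$f(t)=f_{l,b,y}(t)=b^H\big(G_l(t/b+y)-G_l(y)\big),\qquad l\ge1,\ b>0,\ y\in T,$$
and control measure $w_l\,b^{-1}db\,dy$. The upper bound below, with $j=0$, shows that the integral exists. Rescaling $b$ and translating $y$ modulo $\mathbb Z^N$ show that $X$ is $H$-sssi.

*Upper bound.* Fix $j,l,b$, and put $L=2^l$, $\rho=b2^j$ and $\eta=1/\min\{\rho,L\}$. The function $G_l$ is $L$-Lipschitz with values in $[0,1]$. So $E_j(zf)$ is empty unless
$$z\rho^H\min\{1,3L/\rho\}>1 .$$

In any case, $E_j(zf)$ lies in the union $B$ of the cubes $Q$ of side $2^{-j}$ with $O_Q(f)>0$. For uniformly distributed $y$, a given cube belongs to $B$ with probability at most $C\eta^{N-\beta}$. Also, $B$ is nonempty with probability at most $C(2^j\eta)^{N-\beta}$.

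Cover $B$ either by its own cubes or by $T$. Since $0\le q/(N-\beta)\le1$, we get
$$\int_Tc_s(B)\,dy\le C\min\big\{1,\ 2^{j(N-s)}\eta^{N-\beta},\ 2^{j(N-\beta)}\eta^{N-\beta}\big\}\le C\,2^{j\theta_{\beta,q}(s)}\eta^q .$$
By (1) and the substitution $\rho=Lx$,
$$a_j(s)\le C\,2^{j\theta_{\beta,q}(s)}\sum_lw_l2^{l(\alpha H-q)}\int_0^\infty x^{\alpha H}\min\{1,1/x\}^\alpha\min\{1,x\}^{-q}\,\frac{dx}x .$$
The sum is $\sum_l l^{-2}$. The integral converges because $q<\alpha H<\alpha$.

*Lower bound.* Take $l=j$ and $b\in[1/4,1/2]$. For every $y$, the set $\{t\in T:t/b+y\in\Gamma\}$ contains a translate $\Gamma'$ of $b\Gamma_0$, and $c_\beta(\Gamma')\ge1/C$.

By the third property of $\Gamma$, every cube $Q$ of side $2^{-j}$ that meets $\Gamma'$ has $O_Q(f)\ge\varepsilon_04^{-H}$. Thus $E_j(zf)\supset\Gamma'$ for $z>C2^{-jH}$. By (1),
$$a_j(\beta)\ge C^{-1}w_j2^{j\alpha H}=C^{-1}j^{-2}2^{jq}.$$

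*Continuity.* Fix $0<h<H-q/\alpha$. Restrict $X$ to the dyadic rationals in $[0,1]^N$, and consider the seminorms $2^{jh}|f(t)-f(t')|$, where $t,t'$ are neighbours in $2^{-j}\mathbb Z^N$.

By the upper bound in (15), their supremum $p$ satisfies
$$\nu(p>1)\le\sum_j2^{-j\alpha(H-h)}a_j(0)<\infty.$$
Each seminorm of level $j$, evaluated at $X$, exceeds 1 with probability $O(2^{-j\alpha(H-h)})$. So $p(X)<\infty$ a.s. by Lemma 3.1(iii).

By dyadic chaining, $X$ is $h$-Hölder on the dyadic rationals. It is also continuous in probability, since the scale of $X(t)$ is $O(|t|^H)$. Hence it has a continuous version. ∎

### 6.3 Summing the blocks

Let $\theta$ be admissible. Enumerate the rational pairs $(\beta_n,q_n)$ with $0<\beta_n<N$ and either $q_n=0$ or $0<q_n<\theta(\beta_n)$. By admissibility, Lemma 6.1 applies to each pair, and $\theta_{\beta_n,q_n}\le\theta$.

Let $X_n$ be independent fields given by the lemma, with Lévy measures $\nu_n$ and constants $C_n$. Choose $\varepsilon_n>0$ so small that
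$$\sum_n\varepsilon_n^\alpha C_n<\infty,\qquad\mathbb P\Big(\varepsilon_n\sup_{|t|\le n}|X_n(t)|>2^{-n}\Big)\le2^{-n}.$$
Then $X=\sum_n\varepsilon_nX_n$ is a continuous symmetric $H$-sssi stable field. Its Lévy measure is $\sum_n\varepsilon_n^\alpha\nu_n$.

By (15), its function $\theta_X$ satisfies $\theta_X\le\theta$ and $\theta_X(\beta_n)\ge q_n$ for all $n$. So $\theta_X=\theta$ at the rational points of $(0,N)$, and everywhere by continuity. ∎

## 7. Two families of examples

**Mixed moving averages.** Let $X$ be symmetric and $H$-sssi, with $H<1$. Suppose that, for some coordinate vector $e$, the stationary field $(X(k+e)-X(k))_{k\in\mathbb Z^N}$ is generated by a non-conservative action. This holds for every nonzero mixed moving average. By [19, 20],
$$\int\max_{k\in\{0,\dots,n-1\}^N}|f_x(k+e)-f_x(k)|^\alpha\,m(dx)\asymp n^N .$$
By scaling, $\theta(0)=N$. Admissibility then forces $\theta(s)=N-s$. Hence, whatever the kernel,
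$$D(h)=N-\alpha(H-h)\quad\text{on }[H-N/\alpha,H].$$
For symmetric linear fractional stable motion this is Balança's spectrum.

**Local time fractional stable motion.** Let $1<\alpha<2$ and $0<\gamma<1$. The kernel of this process is the local time $f=L(x,\cdot)$ of a fractional Brownian motion of index $\gamma$. The process is $H$-sssi with $H=1-\gamma+\gamma/\alpha$, and it is Hölder of every order below $1-\gamma$ [6]. So $\theta(0)\le\gamma$.

For a set of kernels of positive measure, $df$ is a nonzero measure on $T$. Classically, $f$ is Hölder of every order below $1-\gamma$, and $df$ is carried by a level set of dimension at most $1-\gamma$.

Let $s<1-\gamma<h<1$. The dimension bound gives $M_hf=\infty$ at $df$-almost every point. The mass distribution principle then gives $c_s(F_h(f)\cap T)>0$. By (1), $\mathcal I(T)=\infty$.

So (14) yields $\theta(1-\gamma)\ge\gamma$, and admissibility forces $\theta(s)=\min\{\gamma,1-s\}$. Hence
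$$D(h)=1-\alpha(H-h)\quad\text{on }[1-\gamma,H].$$
Here the most singular points form a set of positive dimension $1-\gamma$.

## 8. Proof of Theorem 4

We use one result of [1, Section 3]: $\Xi$ has a continuous version that is Lipschitz in $v$, uniformly on compact rectangles. Put $y_x(t)=k_x(t,H(t))$.

### 8.1 Preliminaries

Fix a compact interval $J=[t_0,t_1]$ with $0\notin J$, and let $H_J=\min_JH$. In this section $Q$ ranges over the dyadic intervals of $\mathbb R$ that meet $J$ and have length $r=|Q|\le1$.

Choose $t_Q\in Q\cap J$. For a function $F(u,v)$, let $\Omega_Q(F)$ be the oscillation of $F(\cdot,H(t_Q))$ on $3Q$. The Lipschitz property gives, with a finite random constant $C$,
$$|Y(t)-Y(t')|\le\Omega_Q(\Xi)+C\operatorname{osc}(H,3Q)\qquad(t,t'\in3Q).\tag{16}$$

The increment $\Xi(u,v)-\Xi(u',v)$ has scale $C(v)|u-u'|^v$, with $C(v)$ locally bounded. For $1/H_J<b<\alpha$, Kolmogorov's chaining estimate therefore gives
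$$\mathbb E\,\Omega_Q(\Xi)^b\le Cr^{bH_J}.\tag{17}$$

If $x<\min\{0,t_0\}-1$, then $\partial_vk_x$ does not vanish on $J\times H(J)$. This is because $y^{v-1/\alpha}\log y$ is strictly increasing for $y\ge1$, and $0\notin J$. So for such $x$,
$$|H(t)-H(t')|\le C_x\big(|y_x(t)-y_x(t')|+|t-t'|\big)\qquad(t,t'\in J).\tag{18}$$

Finally, put $\psi_r(x)=r^{H(x)-1/\alpha}/\omega(r)$ and $\Psi=\sup_{r\le1}\psi_r$. The map $v\mapsto r^{v-1/\alpha}$ is Lipschitz on $H(J)$, uniformly in $r\le1$. So if $H\in C^\omega(J)$, then
$$|\psi_r(x)-\psi_r(x')|\le C\qquad\text{for }x,x'\in J\text{ with }|x-x'|\le2r.\tag{19}$$

### 8.2 Necessity in (a)

Suppose that $Y\in C^\omega(J)$ with positive probability. By Lemma 3.1(iii) and (1),
$$\int_{\mathbb R}[y_x]_\omega^\alpha\,dx<\infty .$$
In particular $[y_x]_\omega<\infty$ for almost every $x$, so (18) gives $H\in C^\omega(J)$.

For $x\in J$ and $r\le\min\{1,t_1-x\}$, it follows that
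$$y_x(x+r)-y_x(x)=r^{H(x)-1/\alpha}+O(\omega(r)),$$
uniformly in $x$ and $r$. Let $\Psi_0(x)$ be the supremum of $\psi_r(x)$ over these $r$. Then $\Psi_0(x)\le[y_x]_\omega+C$, so $\Psi_0\in L^\alpha(J)$.

It remains to treat $r>t_1-x$. Up to a factor 2, the supremum defining $\Psi$ may be restricted to dyadic $r$. For dyadic $r\le\min\{1,(t_1-t_0)/2\}$, (19) gives
$$\int_{t_1-r}^{t_1}\psi_r^\alpha\le C\int_{t_1-2r}^{t_1-r}(1+\Psi_0)^\alpha.$$
The right sides are summable over $r$, and the finitely many remaining functions $\psi_r$ are bounded. Hence $\Psi\in L^\alpha(J)$, which is (6).

### 8.3 Sufficiency in (a)

Assume (6). Redefine $H$ outside $J$ by repeated reflection. This leaves $Y$ unchanged on $J$. It also makes $H\in C^\omega(\mathbb R)$ and $\Psi\in L^\alpha_{\rm loc}(\mathbb R)$, and extends (19) to $\mathbb R$.

We apply Lemma 3.1(iii) to $\Xi$ and the seminorms $p_Q=\Omega_Q/\omega(r)$. Put $\rho=\max\{r,|x-t_Q|\}$. The Hölder bound when $\rho\le4r$, and the mean value theorem otherwise, give
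$$\Omega_Q(k_x)\le Cr\rho^{H(t_Q)-1/\alpha-1}.$$

If $\rho\le1$, then $r/\omega(r)\le\rho/\omega(\rho)$. By (19),
$$p_Q(k_x)\le C\psi_\rho(t_Q)\le C(1+\Psi(x)).$$
This case occurs only when $\operatorname{dist}(x,J)\le1$. If $\rho>1$, then
$$p_Q(k_x)\le C\big(1+\operatorname{dist}(x,J)\big)^{\max_JH-1/\alpha-1}.$$
Since $\max_JH<1$, we conclude that $\int\sup_Qp_Q(k_x)^\alpha\,dx<\infty$.

There is an $x\in J$ with $\Psi(x)<\infty$ and $H(x)<H_J+1/(2\alpha)$. Hence $\omega(r)\ge C^{-1}r^{H_J-1/(2\alpha)}$. By (17),
$$\mathbb P(p_Q(\Xi)>1)\le Cr^{1/(2\alpha)}.$$
Lemma 3.1(iii) now gives $\sup_Qp_Q(\Xi)<\infty$ a.s. By (16), $Y\in C^\omega(J)$.

### 8.4 Proof of (b)

For $\omega(r)=r^\gamma$ with $0<\gamma\le1$, condition (6) says that $H$ is $\gamma$-Hölder on $J$ and that $\gamma\le H_J-1/\alpha$. Apply (a) to all rational $\gamma$ and all intervals $J$ with rational endpoints.

### 8.5 Proof of (c)

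*Upper bound.* Let $J\subset V$ be a compact interval, and let $0<h'<h$. Let $B$ be the set of points lying in infinitely many $Q$ with $\Omega_Q(\Xi)>r^{h'}$.

By (17), the expected number of such intervals of length $r$ is $O(r^{-1+b(H_*-h')})$. Letting $b\uparrow\alpha$ shows that a.s. $\dim B\le1-\alpha(H_*-h')$, and that $B$ is empty if this number is negative.

If $t\in J\setminus B$ and $h_H(t)\ge h$, then (16) gives $h_Y(t)\ge h'$. Take the union over rational $h'$ and countably many $J$.

*Lower bound.* After an affine change of time, Theorem 2(a) applies with $T$ replaced by a half-open interval $J$ whose closure is a compact subset of $V$. We use the modulus $r^{h'}$, with $0<h'<h$, and the gauge $r^s$.

By (18), $F_{h'}(H)\cap J\subset F_{h'}(y_x)$ for all $x<-1$. By (1), every $K\subset J$ with $\mathcal I(K)<\infty$ therefore meets $F_{h'}(H)$ in an $\mathcal H^s$-null set. So if $\mathcal H^s(F_{h'}(H)\cap J)>0$, then condition $\mathbf C$ fails, and $\mathcal H^s(F_{h'}(Y)\cap J)>0$ a.s. This gives the first term in the maximum.

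For the second term, suppose that $h>H_*-1/\alpha$. Choose $v>H_*$ close to $H_*$, and choose $J$ so that $H\le v$ near $\overline J$. Take $h'\in(v-1/\alpha,h)$ and $s=\min\{1,1-\alpha(v-h')\}$.

For $x$ near $J$ and small $r$, we have $y_x(x+r)-y_x(x)\ge r^{v-1/\alpha}$. So with $z=3r^{h'-v+1/\alpha}$, we get $M_{h'}(zy_x)>1$ on $[x,x+r]$. Writing $\operatorname{Leb}^*$ for outer measure, every $K\subset J$ satisfies
$$c_s(K\cap[x,x+r])\ge C^{-1}r^{s-1}\operatorname{Leb}^*(K\cap[x,x+r]).$$
Integrating in $x$ gives, for all small $z$,
$$\int c_s\big(K\cap\{M_{h'}(zy_x)>1\}\big)\,dx\ \ge\ C^{-1}r^s\operatorname{Leb}^*(K)\ \ge\ C^{-1}3^{-\alpha}z^\alpha\operatorname{Leb}^*(K).$$

By (1), $\mathcal I(K)=\infty$ unless $K$ is Lebesgue-null. So condition $\mathbf C$ fails, and $\dim(F_{h'}(Y)\cap J)\ge s$ a.s. Let $v\downarrow H_*$ and $h'\uparrow h$. ∎

## References

1. A. Ayache, J. Hamonier, Linear multifractional stable motion: fine path properties, *Rev. Mat. Iberoam.* 30 (2014), 1301–1354; arXiv:1302.1670.
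2. A. Ayache, J. Hamonier, Behaviour of linear multifractional stable motion: membership of a critical Hölder space, arXiv:1608.04752.
3. A. Ayache, Y. Xiao, An optimal uniform modulus of continuity for harmonizable fractional stable motion, arXiv:2310.04518.
4. P. Balança, Fine regularity of Lévy processes and linear (multi)fractional stable motion, *Electron. J. Probab.* 19 (2014); arXiv:1302.3140.
5. G. Calinescu, C. Chekuri, M. Pál, J. Vondrák, Maximizing a submodular set function subject to a matroid constraint, *Proc. IPCO* (2007).
6. S. Cohen, G. Samorodnitsky, Random rewards, fractional Brownian local times and stable self-similar processes, *Ann. Appl. Probab.* 16 (2006).
7. E. Dettweiler, Banach space valued processes with independent increments and stochastic integration, in *Probability in Banach Spaces IV*, Lecture Notes in Math. 990 (1983).
8. A. Durand, Singularity sets of Lévy processes, *Probab. Theory Related Fields* 143 (2009).
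9. A. Durand, S. Jaffard, Multifractal analysis of Lévy fields, *Probab. Theory Related Fields* 153 (2012).
10. F. Ekström, T. Persson, Hausdorff dimension of random limsup sets, *J. London Math. Soc.* 98 (2018).
11. S. Eriksson-Bique, A new Hausdorff content bound for limsup sets, arXiv:2201.13412.
12. K. Falconer, Sets with large intersection properties, *J. London Math. Soc.* 49 (1994).
13. D.-J. Feng, E. Järvenpää, M. Järvenpää, V. Suomala, Dimensions of random covering sets in Riemann manifolds, *Ann. Probab.* 46 (2018), 1542–1596.
14. S. Jaffard, The multifractal nature of Lévy processes, *Probab. Theory Related Fields* 114 (1999), 207–227.
15. E. Järvenpää, M. Myllyoja, S. Seuret, Hitting probabilities and the Ekström–Persson conjecture, arXiv:2506.10448.
16. D. Khoshnevisan, Y. Peres, Y. Xiao, Limsup random fractals, *Electron. J. Probab.* 5 (2000).
17. S. Panigrahi, P. Roy, Y. Xiao, Maximal moments and uniform modulus of continuity for stable random fields, arXiv:1709.07135.
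18. C. A. Rogers, *Hausdorff Measures*, Cambridge University Press, 1970.
19. P. Roy, G. Samorodnitsky, Stationary symmetric α-stable discrete parameter random fields, *J. Theoret. Probab.* 21 (2008).
20. G. Samorodnitsky, Extreme value theory, ergodic theory and the boundary between short memory and long memory for stationary stable processes, *Ann. Probab.* 32 (2004).
21. G. Samorodnitsky, M. Taqqu, *Stable Non-Gaussian Random Processes*, Chapman & Hall, 1994.
22. S. Stoev, M. Taqqu, Path properties of the linear multifractional stable motion, *Fractals* 13 (2005), 157–178.
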